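\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\FS}{\mathrm{FixedSlice}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\cut}{\operatorname{cut}}
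\newcommand{\conv}{\operatorname{conv}}

\title{The Phase Diagram of Fixed-Slice Independent Sets\\ in Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=(L\sqcup R,E)$ be bipartite with $|L|=|R|=n$ and maximum degree $\Delta$. The fixed-slice problem asks to approximately count or sample the independent sets with $\alpha n$ vertices in $L$ and $\beta n$ vertices in $R$; say $\alpha\ge\beta$. Narang, Perkins, Wang and Wee proved hardness inside the phase-coexistence region of the $\Delta$-regular tree. They asked whether the slices outside this region are tractable, and where the true boundary lies.

We show that for every $\Delta\ge4$ some of these slices are tractable and others are $\mathbf{NP}$-hard, so phase coexistence on the regular tree is not the computational threshold. We then locate the threshold for large degree. As $\Delta\to\infty$ and $\alpha\to0$, at arbitrary relative rates, it lies at
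\[
\beta=(1+o(1))\,\frac e\Delta\,(1-\alpha)^\Delta .
\]
Below this curve there is an FPTAS and an efficient sampling scheme. Above it there is neither an FPRAS nor an efficient sampling scheme unless $\mathbf{NP}=\mathbf{RP}$. For all $\alpha$ bounded away from $1$, the same formula gives the threshold up to a constant factor.
\end{abstract}

\tableofcontents

\section{Introduction}

The hard-core model on a graph $G$ at fugacity $\lambda>0$ gives each independent set $I$ probability proportional to $\lambda^{|I|}$. On graphs of maximum degree $\Delta$, its computational threshold is the uniqueness threshold $\lambda_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$ of the infinite $\Delta$-regular tree. Approximate counting and sampling are efficient below $\lambda_c(\Delta)$ \cite{Weitz} and $\mathbf{NP}$-hard above it \cite{Sly,SlySun,GSV16}.

On bipartite graphs, the problem above $\lambda_c(\Delta)$ is equivalent to $\#\mathbf{BIS}$, the problem of approximately counting bipartite independent sets \cite{DGGJ,Cai}. Liu and Yin \cite{LY} recently gave an algorithm for $\#\mathbf{BIS}$ running in time $\exp(\widetilde O(n^{1/3}))$. On random regular bipartite graphs there are now polynomial-time algorithms at all fugacities \cite{KOT,NP,GS}. The first of these, due to Kocurek, Oveis Gharan and Tjowasi \cite{KOT}, splits the partition function according to the number of occupied vertices on each side. This raises the question of which of the resulting slices are tractable in the worst case.

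Let $\cG_{\Delta,\Delta}$ be the class of bipartite graphs $G=(L\sqcup R,E)$ with $|L|=|R|$ and maximum degree at most $\Delta$. Fix $\alpha,\beta\in(0,1)$. For $G\in\cG_{\Delta,\Delta}$ with $|L|=n$, let $\cI_{\alpha,\beta}(G)$ be the set of independent sets $I$ with
\[
|I\cap L|=\lfloor\alpha n\rfloor,\qquad |I\cap R|=\lfloor\beta n\rfloor .
\]
The problem $\FS(\alpha,\beta)$ is to approximate $|\cI_{\alpha,\beta}(G)|$ and to sample almost uniformly from $\cI_{\alpha,\beta}(G)$. By symmetry we may take $\alpha\ge\beta$. In all complexity statements $\alpha$ and $\beta$ are fixed rationals.

An FPTAS is a deterministic algorithm achieving relative error $\epsilon$ in time polynomial in $n$ and $1/\epsilon$. An FPRAS is its randomized version, with success probability $2/3$. An efficient sampling scheme achieves total variation error $\epsilon$ in time polynomial in $n$ and $1/\epsilon$. For a given $\Delta$, we call $(\alpha,\beta)$ \emph{tractable} if $\FS(\alpha,\beta)$ has both an FPTAS and an efficient sampling scheme on $\cG_{\Delta,\Delta}$. We call it \emph{hard} if the problem has neither an FPRAS nor an efficient sampling scheme on $\cG_{\Delta,\Delta}$ unless $\mathbf{NP}=\mathbf{RP}$.

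Narang, Perkins, Wang and Wee \cite{NPWW} found a region of hard slices. For $\lambda>\lambda_c(\Delta)$, let $\alpha_+(\lambda)>\alpha_-(\lambda)$ be the occupation probabilities of the two sides of the $\Delta$-regular tree under an extremal Gibbs measure. Each sum $\alpha+\beta\in(2/\Delta,1)$ equals $\alpha_+(\lambda)+\alpha_-(\lambda)$ for exactly one $\lambda$. Their Theorem~1.1 states that $(\alpha,\beta)$ is hard if $\alpha/\beta<\alpha_+(\lambda)/\alpha_-(\lambda)$ for this $\lambda$, that is, if the slice lies strictly between the two coexisting phases. The remaining slices with these sums form the region
\[
\cP_\Delta:=\Bigl\{(\alpha,\beta):\ \tfrac2\Delta<\alpha+\beta<1,\ \ \alpha/\beta\ge\alpha_+(\lambda)/\alpha_-(\lambda)\Bigr\}.
\]
They ask in \cite[Problem~1.4]{NPWW} whether slices in $\cP_\Delta$ can be counted and sampled efficiently, and whether their boundary is the actual threshold.

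There is good reason to expect a positive answer. For the ferromagnetic Ising model at fixed magnetization, the coexistence interval of the regular tree is the exact boundary of hardness \cite{CDKP}. Our first result shows that bipartite slices behave differently.

\begin{theorem}\label{thm:problem}
For every $\Delta\ge4$, the region $\cP_\Delta$ contains a nonempty open set whose rational points are all hard. It also contains a nonempty open set whose rational points are all tractable.
\end{theorem}

Our main result identifies the boundary for large degree. It is governed by the single parameter
\[
\Lambda=\Lambda_\Delta(\alpha,\beta):=\frac{\Delta\beta}{(1-\alpha)^\Delta}.
\]
Define
\begin{equation}\label{eq:kappa}
D(\alpha):=\min\Bigl\{D\ge3:\ \lambda_c(D)<\frac{\alpha}{1-\alpha}\Bigr\},
\qquad
\kappa(\alpha):=D(\alpha)\log\frac1{1-\alpha}.
\end{equation}
Since $\lambda_c(D)$ is decreasing and $D\lambda_c(D)\to e$, we have $\kappa(\alpha)\to e$ as $\alpha\to0$. Also $\kappa$ is bounded on $(0,1-\epsilon]$ for each $\epsilon>0$.

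\begin{theorem}\label{thm:main}
Let $0<\beta\le\alpha<1$.
\begin{enumerate}[(i)]
\item For every $\Delta\ge3$, if $\Lambda\le e-1000/\Delta$, then $(\alpha,\beta)$ is tractable.
\item For every $\epsilon>0$ there is $\Delta_0$ such that the following holds for all $\Delta\ge\Delta_0$. If $\alpha\le1-\epsilon$ and $\Lambda\ge\kappa(\alpha)+\epsilon$, then $(\alpha,\beta)$ is hard.
\end{enumerate}
\end{theorem}

The two parts match when $\alpha$ is small.

\begin{corollary}\label{cor:sharp}
For every $\epsilon>0$ there are $\Delta_0$ and $\eta>0$ such that, for all $\Delta\ge\Delta_0$ and $0<\beta\le\alpha\le\eta$, the pair $(\alpha,\beta)$ is
\[
\text{tractable if }\ \beta\le\frac{e-\epsilon}{\Delta}(1-\alpha)^\Delta,
\qquad\text{and hard if }\ \beta\ge\frac{e+\epsilon}{\Delta}(1-\alpha)^\Delta .
\]
\end{corollary}

No relation between $\alpha$ and $\Delta$ is assumed. The corollary therefore covers densities of order $1/\Delta$, densities of order $(\log\Delta)/\Delta$ as used in \cite{KOT}, and small constant $\alpha$ with $\beta$ exponentially small in $\Delta$.

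To compare with \cite{NPWW}, write $(\alpha,\beta)=(a,b)/\Delta$ and let $\Delta\to\infty$. The threshold becomes the curve $be^a=e$, while the coexistence boundary becomes $be^a=ae^b$. They meet at $a=b=1$, and for large $a$ they differ by a factor of about $a/e$ in $b$. For example, when $\Delta$ is large, both $(4,0.04)/\Delta$ and $(4,0.06)/\Delta$ lie in $\cP_\Delta$ by Lemma~\ref{lem:region}. The first is tractable and the second is hard.

Earlier work on cardinality constraints includes the threshold for independent sets of a given size in general bounded-degree graphs \cite{DP,JPSS}, and hardness on bipartite graphs when the size is part of the input \cite{CDFGL}. The algorithm of \cite{LY} does not apply to slices, because fixing a cardinality destroys the log-supermodularity on which it relies.

\subsection{Overview of the techniques}

Both halves of the proof use the hard-core model with fugacity $\lambda_L$ on $L$ and $\lambda_R$ on $R$. Conditioned on a slice, this model is uniform for every choice of the two fugacities, so we may choose them freely. The quantity $\Lambda/\Delta$ is roughly the largest value of $\lambda_R$ that any graph needs in order to make the slice typical.

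\subsubsection{Algorithms below the threshold}

If $\lambda_R\le e/\Delta$, the two-level tree recursion contracts no matter how large $\lambda_L$ is. This range lies inside the uniqueness region of Chen, Liu and Yin \cite{CLY}. We give a short proof in a form that extends to complex fugacities, as in \cite{PR,ShaoSun,NPWW}. Following Jain, Perkins, Sah and Sawhney \cite{JPSS}, zero-freeness then gives a local central limit theorem and algorithms for any slice near the mean.

The new step is an extremal inequality. On every graph in $\cG_{\Delta,\Delta}$, if $\lambda_R=e/\Delta$ and the left density is $\alpha$, then the right density is at least $(e-O(1/\Delta))(1-\alpha)^\Delta/\Delta$. Hence every slice below the threshold can be centered without leaving the contracting range.

\subsubsection{Hardness above the threshold}

As in \cite{CDKP,NPWW}, we reduce from minimum bisection using Sly's two-phase gadgets \cite{Sly}, with the size constraint forcing half of the gadgets into each phase. The reduction in \cite{NPWW} uses equal fugacities on the two sides and pads with isolated vertices. We depart from it in two ways.

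First, we obtain coexistence at \emph{unequal} fugacities. Replace each left vertex of a gadget by $q$ twins and each right vertex by $p$ twins. If $(1+\lambda_L)^q=(1+\lambda_R)^p$, the resulting model projects exactly onto the usual hard-core model on the gadget. Duplicating vertices to change a fugacity is a standard device. The point here is that for large $\Delta$ it loses nothing: it produces two phases as soon as both fugacities exceed $e/\Delta$.

Second, the gadgets occupy a vanishing fraction of our instance. The rest is a \emph{filler} made of small components, which determines the fugacities that the slice selects. Padding with a fixed graph was used in this way by Davies and Perkins \cite{DP}. Our fillers are regular graphs of large girth, which attain our extremal inequality asymptotically. This is why the two bounds meet.

\subsection{Scope and future directions}

Our threshold is sharp only asymptotically. We do not determine the exact boundary for any fixed $\Delta$. For constant $\alpha$ we leave a gap between $\Lambda=e$ and $\Lambda=\kappa(\alpha)$, and our hardness argument for Theorem~\ref{thm:problem} does not cover $\Delta=3$. None of our results changes the status of $\#\mathbf{BIS}$.

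\begin{problem}
For fixed $\alpha\in(0,1)$, does the threshold value of $\Lambda$ converge as $\Delta\to\infty$, and to what?
\end{problem}

\subsection{Organization}

Section~\ref{sec:alg} gives the algorithms. Section~\ref{sec:hard} proves a general hardness criterion, valid for each fixed $\Delta$. Section~\ref{sec:locate} verifies the criterion and completes the proofs of Theorems~\ref{thm:problem} and~\ref{thm:main}.

\section{Counting and sampling below the threshold}\label{sec:alg}

Define
\[
B_\Delta(\alpha):=\max\left\{\frac{e}{\Delta+e}\Bigl(\frac{1-\alpha}{1+15\alpha}\Bigr)^{\Delta},\ \ \frac{e-1000/\Delta}{\Delta}(1-\alpha)^\Delta\right\}.
\]
This section proves the following statement, which contains Theorem~\ref{thm:main}(i).

\begin{proposition}\label{prop:alg}
Fix $\Delta\ge3$ and $\alpha,\beta\in(0,1)$ with $\beta\le B_\Delta(\alpha)$. Then $(\alpha,\beta)$ is tractable.
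\end{proposition}

\subsection{Preliminaries}

Let $G=(L\sqcup R,E)$ have maximum degree at most $\Delta$. For $\lambda=(\lambda_L,\lambda_R)$, put
\[
Z_G(\lambda):=\sum_{I\text{ independent}}\lambda_L^{|I\cap L|}\lambda_R^{|I\cap R|},
\qquad
K=K(I):=(|I\cap L|,|I\cap R|).
\]
For positive $\lambda$, let $\PP_\lambda$ and $\EE_\lambda$ refer to the corresponding measure on independent sets. Write
\[
\pi_L:=\frac{\lambda_L}{1+\lambda_L},\qquad \pi_R:=\frac{\lambda_R}{1+\lambda_R}.
\]
If $|L|=|R|=n$, the \emph{density vector} of $G$ is $\delta_G(\lambda):=\EE_\lambda K/n$.

Given $I\cap R$, the vertices of $L$ with no occupied neighbor are occupied independently with probability $\pi_L$. The same holds with the sides exchanged. In particular, $I\cap R$ is stochastically dominated by a set containing each vertex of $R$ independently with probability $\pi_R$. Thus, for $v\in L$,
\begin{equation}\label{eq:marg}
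\PP_\lambda(v\in I)=\pi_L\,\PP_\lambda(N(v)\cap I=\varnothing),
\qquad
\PP_\lambda(N(v)\cap I=\varnothing)\ge(1+\lambda_R)^{-\Delta},
\end{equation}
and symmetrically for vertices of $R$.

\subsection{Zero-freeness}

For $w\in\mathbb C^2$, write $\lambda e^w:=(\lambda_Le^{w_1},\lambda_Re^{w_2})$.

\begin{lemma}\label{lem:zero}
Let $\cK\subset(0,\infty)\times(0,e/\Delta]$ be compact. There are $r,A>0$ such that the following hold for every $\lambda\in\cK$ and every $N$-vertex bipartite graph $G$ of maximum degree at most $\Delta$.
\begin{enumerate}[(a)]
\item On the polydisc $|w_1|,|w_2|<r$, the function $Z_G(\lambda e^w)$ has an analytic logarithm of modulus at most $AN$.
\item This logarithm can be computed deterministically to additive error $\epsilon$ in time polynomial in $N/\epsilon$.
\item One can sample from $\PP_\lambda$ to total variation error $\epsilon$ in time polynomial in $N/\epsilon$.
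\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le s\le\Delta$ and $0\le t_1,\dots,t_s\le\Delta-1$, consider the function of $v=(v_{ij})_{i\le s,\,j\le t_i}$ given by
\[
\Psi(v;\lambda):=\log(1+Y),\qquad Y:=\lambda_R\prod_{i=1}^s\frac1{1+X_i},\qquad X_i:=\lambda_L\exp\Bigl(-\sum_{j=1}^{t_i}v_{ij}\Bigr).
\]
For $\lambda\in\cK$ and real $v$, its value lies in $J:=[0,\log(1+e/\Delta)]$. Moreover,
\[
\sum_{i,j}\Bigl|\frac{\partial\Psi}{\partial v_{ij}}\Bigr|
=\frac{Y}{1+Y}\sum_i\frac{t_iX_i}{1+X_i}
\le(\Delta-1)\,Y\log\frac{\lambda_R}{Y}
\le\frac{(\Delta-1)\lambda_R}{e}\le1-\frac1\Delta ,
\]
where we used $X/(1+X)\le\log(1+X)$.

There are finitely many such functions, and each is analytic near the compact set $\{v_{ij}\in J,\ \lambda\in\cK\}$. We may therefore choose $\xi>0$, and then $r>0$, with the following properties. Let $\Omega$ be the closed complex $\xi$-neighborhood of $J$, and let $\lambda'=\lambda e^w$ with $\lambda\in\cK$ and $|w_1|,|w_2|<r$.
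\begin{itemize}
\item The function $\Psi(\cdot\,;\lambda')$ is analytic where all $v_{ij}\in\Omega$. There its gradient has $\ell_1$-norm at most $1-1/(2\Delta)$.
\item If all $v_{ij}\in J$, then $|\Psi(v;\lambda')-\Psi(v;\lambda)|\le\xi/(2\Delta)$.
\item The number $1+\lambda'_L$ has positive real part.
\end{itemize}
Since $\Omega$ is convex, the first two properties show that $\Psi(\cdot\,;\lambda')$ maps inputs in $\Omega$ into $\Omega$ and contracts $\ell_\infty$ distances by the factor $1-1/(2\Delta)$.

Write $Z(H)=Z_H(\lambda')$. We claim that every induced subgraph $H$ of $G$ has $Z(H)\ne0$, and that for each right vertex $u$ of $H$ there is $v_{H,u}\in\Omega$, analytic in $w$, with $Z(H)=e^{v_{H,u}}Z(H-u)$. We use induction on $|V(H)|$. If $H$ has no right vertex, then $Z(H)$ is a power of $1+\lambda'_L$.

Otherwise let $u$ be a right vertex with neighbors $x_1,\dots,x_s$ in $H$, and put $H_i=H-\{u,x_1,\dots,x_{i-1}\}$. Let $u_{i1},\dots,u_{it_i}$ be the neighbors of $x_i$ in $H_i$. Then $t_i\le\Delta-1$, since $u$ has been deleted. Put $H_{ij}=H_i-\{x_i,u_{i1},\dots,u_{i,j-1}\}$. Splitting on the state of one vertex at a time gives
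\[
\frac{Z(H)}{Z(H-u)}=1+\lambda'_R\prod_i\frac{Z(H_i-x_i)}{Z(H_i)},
\qquad
\frac{Z(H_i)}{Z(H_i-x_i)}=1+\lambda'_L\exp\Bigl(-\sum_jv_{H_{ij},u_{ij}}\Bigr).
\]
So $v_{H,u}:=\Psi\bigl((v_{H_{ij},u_{ij}});\lambda'\bigr)$ has the required properties.

Deleting the right vertices of $G$ one at a time expresses $\log Z(G)$ as $|L|\log(1+\lambda'_L)$ plus $|R|$ terms $v_{H,u}$. This proves (a).

For (b), stop the recursion at depth $O(\log(N/\epsilon))$ and use the value $0$ there. By contraction, each $v_{H,u}$ is computed to error $\epsilon/N$, and the recursion tree has polynomial size.

For (c), decide the right vertices in order. Delete each one once it is decided, together with its neighbors if it is occupied. In the current graph $H$, the next vertex $u$ is occupied with probability $1-e^{-v_{H,u}}$, which we compute to error $\epsilon/N$. Finally occupy the remaining left vertices independently with probability $\pi_L$.
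\end{proof}

\subsection{A local central limit theorem for the two side counts}

The next lemma adapts the Fourier argument of \cite{DT,JPSS} to two dimensions. It will also be used in the hardness proof. Put $\varphi(\vartheta):=\EE_\lambda e^{i\vartheta\cdot K}$.

\begin{lemma}\label{lem:lclt}
Fix $\Delta$, constants $r,A>0$, and a compact set $\cK\subset(0,\infty)^2$. There are $c>0$ and $n_0$ with the following property. Let $n\ge n_0$ and $\lambda\in\cK$, and let $G$ be bipartite with maximum degree at most $\Delta$ and $n/2\le|L|,|R|\le n$. Then
\begin{equation}\label{eq:high}
|\varphi(\vartheta)|\le e^{-cn|\vartheta|^2}\qquad\text{for all }\vartheta\in[-\pi,\pi]^2 .
\end{equation}
Suppose also that $Z_G(\lambda e^w)$ has an analytic logarithm of modulus at most $An$ on $|w_1|,|w_2|<r$. Then $\operatorname{Cov}_\lambda(K)$ has entries $O(n)$, and
\[
\PP_\lambda(K=\bk)\ge c/n\qquad\text{for all }\bk\in\ZZ^2\text{ with }|\bk-\EE_\lambda K|\le A\sqrt n .
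\]
\end{lemma}

\begin{proof}
Greedily choose $S\subseteq L$ of size at least $n/(2\Delta^2)$ whose vertices have pairwise disjoint neighborhoods. Let $U$ count the vertices of $S$ with no occupied neighbor. Then $U$ stochastically dominates $\mathrm{Bin}(|S|,(1+\lambda_R)^{-\Delta})$. We have $|1-\pi_L+\pi_Le^{i\vartheta_1}|\le1-\zeta$ with $\zeta=2\pi_L(1-\pi_L)\vartheta_1^2/\pi^2$. Conditioning on $I\cap R$ gives
\[
|\varphi(\vartheta)|\le\EE_\lambda(1-\zeta)^U\le\bigl(1-\zeta(1+\lambda_R)^{-\Delta}\bigr)^{|S|}\le e^{-\Omega(n\vartheta_1^2)} .
\]
The same argument on the other side gives the bound with $\vartheta_2$. Together they prove \eqref{eq:high}.

Let $M=\EE_\lambda K$ and $\Sigma=\operatorname{Cov}_\lambda(K)$. Since $\varphi(\vartheta)=Z_G(\lambda e^{i\vartheta})/Z_G(\lambda)$, Cauchy's estimates show that $\Sigma$ has entries $O(n)$ and that
\[
\log\varphi(\vartheta)=i\vartheta\cdot M-\tfrac12\vartheta^{\mathsf T}\Sigma\vartheta+O(n|\vartheta|^3)\qquad(|\vartheta|\le r/2).
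\]
Letting $\vartheta\to0$ and comparing with \eqref{eq:high} shows that both eigenvalues of $\Sigma$ are $\Theta(n)$. In the Fourier inversion integral, use this expansion for $|\vartheta|\le n^{-2/5}$ and use \eqref{eq:high} elsewhere. The result is
\[
\PP_\lambda(K=\bk)=\frac{\exp\bigl(-\frac12(\bk-M)^{\mathsf T}\Sigma^{-1}(\bk-M)\bigr)}{2\pi\sqrt{\det\Sigma}}+O(n^{-6/5}).
\]
For $|\bk-M|\le A\sqrt n$, the main term is $\Omega(1/n)$.
\end{proof}

\subsection{Centering the slice}

\begin{lemma}\label{lem:extremal}
Let $G\in\cG_{\Delta,\Delta}$ and $0<\lambda_R\le e/\Delta$, and suppose that $\delta_G(\lambda)=(\alpha,\beta')$. Then $\alpha\le\lambda_L\le16\alpha/(1-\alpha)$. If $\lambda_R=e/\Delta$, then $\beta'\ge B_\Delta(\alpha)$.
\end{lemma}

\begin{proof}
For $v\in L$ put $\alpha_v=\PP_\lambda(v\in I)$, so that $\avg_v\alpha_v=\alpha$. We have $(1+\lambda_R)^\Delta\le e^e<16$, so \eqref{eq:marg} gives
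\begin{equation}\label{eq:av}
\pi_L/16\le\alpha_v\le\pi_L .
\end{equation}
In particular $\lambda_L\ge\alpha$. The domination used in \eqref{eq:marg} also holds in $G-v$, so
\[
\frac{\alpha_v}{1-\alpha_v}=\lambda_L\,\PP_\lambda(N(v)\cap I=\varnothing\mid v\notin I)\ge\frac{\lambda_L}{16}.
\]
Choosing $v$ with $\alpha_v\le\alpha$ gives the upper bound on $\lambda_L$.

Now let $\lambda_R=e/\Delta$. By \eqref{eq:marg} for right vertices, $\beta'\ge\pi_R(1+\lambda_L)^{-\Delta}$, which is at least the first term in $B_\Delta(\alpha)$. For the second term we may assume that $\Delta\ge88$, since otherwise that term is negative. We may also assume that $\Delta\beta'\le e(1-\alpha)^\Delta$.

The law of $S=I\cap L$ is proportional to $\lambda_L^{|S|}(1+\lambda_R)^{|R\setminus N(S)|}$. This weight is log-supermodular because $|N(S)|$ is submodular. By the FKG inequality \cite{FKG}, the events $\{v\notin I\}$ for $v\in L$ are positively associated. Combining this with \eqref{eq:marg} and Jensen's inequality gives
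\begin{equation}\label{eq:fkg}
\beta'\ge\pi_R\avg_{u\in R}\prod_{v\in N(u)}(1-\alpha_v)\ge\pi_R\exp\Bigl(\Delta\avg_{v\in L}\log(1-\alpha_v)\Bigr).
\end{equation}
The last step uses $|L|=|R|$ and $\deg v\le\Delta$.

Concavity of the logarithm works against us here, so we must show that the $\alpha_v$ are nearly equal. By \eqref{eq:marg}, a union bound over each $N(v)$, and \eqref{eq:av},
\[
\pi_L-\alpha\le\pi_L\Delta\beta'\le44\,\alpha(1-\alpha)^\Delta .
\]
Since $\alpha(1-\alpha)^{\Delta-1}\le1/\Delta$ and $\Delta\ge88$, it follows that $1-\pi_L\ge(1-\alpha)/2$. Since $\alpha_v\le\pi_L$, we also have
\[
\avg_v(\alpha_v-\alpha)^2\le\alpha(\pi_L-\alpha)\le44\,\alpha^2(1-\alpha)^\Delta .
\]
Using $\log x\le x-1$ and $\avg_v(\alpha_v-\alpha)=0$, we obtain
\[
\avg_v\log\frac{1-\alpha}{1-\alpha_v}
\le\avg_v\frac{\alpha_v-\alpha}{1-\alpha_v}
=\avg_v\frac{(\alpha_v-\alpha)^2}{(1-\alpha)(1-\alpha_v)}
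\le88\,\alpha^2(1-\alpha)^{\Delta-2}\le\frac{352}{\Delta^2}.
\]
Substitute this into \eqref{eq:fkg} and use $\pi_R\ge(e/\Delta)(1-3/\Delta)$. Then
\[
\beta'\ge\frac e\Delta\Bigl(1-\frac{355}\Delta\Bigr)(1-\alpha)^\Delta\ge\frac{e-1000/\Delta}{\Delta}(1-\alpha)^\Delta .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:alg}}

Note that $\beta\le B_\Delta(\alpha)<e/\Delta$, and let
\[
\cK:=\Bigl[\alpha,\frac{16\alpha}{1-\alpha}\Bigr]\times\Bigl[\beta,\frac e\Delta\Bigr].
\]
Take $G\in\cG_{\Delta,\Delta}$ with $|L|=n$, and put $\bk=(\lfloor\alpha n\rfloor,\lfloor\beta n\rfloor)$.

For fixed $\lambda_R$, the left density increases from $0$ to $1$ as a function of $\lambda_L$, with positive derivative. So exactly one $\lambda_L$ gives left density $\alpha$, and it depends continuously on $\lambda_R$. Along this curve the right density is below $\beta$ at $\lambda_R=\beta$. By Lemma~\ref{lem:extremal} it is at least $\beta$ at $\lambda_R=e/\Delta$. Hence some $\lambda\in\cK$ has $\delta_G(\lambda)=(\alpha,\beta)$.

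Lemmas~\ref{lem:zero} and~\ref{lem:lclt} apply throughout $\cK$. The derivative of $\EE_\lambda K$ with respect to $\log\lambda$ is $\operatorname{Cov}_\lambda(K)=O(n)$. Therefore a grid of mesh $1/n$ in $\cK$ contains a point with $|\EE_\lambda K-\bk|=O(1)$. At that point $\PP_\lambda(K=\bk)\ge c/n$, provided $n$ is large.

At every grid point we estimate
\[
\PP_\lambda(K=\bk)=\frac1{(n+1)^2}\sum_{\vartheta}\varphi(\vartheta)e^{-i\vartheta\cdot\bk},
\]
where $\vartheta$ runs over $\frac{2\pi}{n+1}\ZZ^2\cap(-\pi,\pi]^2$. By \eqref{eq:high}, the terms with $|\vartheta|>r/2$ contribute at most $e^{-c'n}$ for some constant $c'>0$. If $n$ is bounded or $\epsilon<e^{-c'n/2}$, exhaustive enumeration solves both problems in time polynomial in $1/\epsilon$. Otherwise we discard those terms and approximate the others by Lemma~\ref{lem:zero}(b). This gives each $\PP_\lambda(K=\bk)$ to additive error $\epsilon c/(10n)$.

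Choose the grid point $\lambda$ with the largest estimate. Its true probability is at least $4c/(5n)$, so the estimate has relative error at most $\epsilon/8$. The identity
\[
|\cI_{\alpha,\beta}(G)|=\lambda_L^{-k_1}\lambda_R^{-k_2}\,Z_G(\lambda)\,\PP_\lambda(K=\bk)
\]
and Lemma~\ref{lem:zero}(b) now give the FPTAS.

To sample, draw $O(n\log(2/\epsilon))$ approximate samples from $\PP_\lambda$ using Lemma~\ref{lem:zero}(c), with total variation errors summing to at most $\epsilon/2$. Return the first with $K=\bk$. Under exact sampling, such a sample appears with probability at least $1-\epsilon/2$ and is uniform on the slice. \qed

\section{A hardness criterion}\label{sec:hard}

\begin{definition}\label{def:reach}
A pair $\lambda=(\lambda_L,\lambda_R)$ is \emph{$\Delta$-admissible} if there are integers $p,q\ge1$, $t\ge0$ and $D\ge3$ with $pD+t\le\Delta$ and $qD\le\Delta$ such that
\begin{equation}\label{eq:adm}
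\lambda_*:=(1+\lambda_R)^p-1=\frac{(1+\lambda_L)^q-1}{(1+\lambda_R)^t}>\lambda_c(D).
\end{equation}
A pair $(\alpha,\beta)$ is \emph{$\Delta$-reachable} if, for some $\Delta$-admissible $\lambda$, it lies in the interior of
\[
\conv\{\delta_F(\lambda):F\in\cG_{\Delta,\Delta}\}.
\]
\end{definition}

A $\Delta$-reachable pair is also $\Delta'$-reachable for every $\Delta'\ge\Delta$.

\begin{theorem}\label{thm:criterion}
Every rational $\Delta$-reachable pair $(\alpha,\beta)$ is hard. Moreover, there is $\zeta>0$ such that $|\cI_{\alpha,\beta}(G)|$ cannot be approximated within a factor $\exp(n^\zeta)$ in randomized polynomial time unless $\mathbf{NP}=\mathbf{RP}$.
\end{theorem}

We reduce from minimum bisection, which is $\mathbf{NP}$-hard \cite{GJS}. Given a graph $H$ with an even number of vertices, this problem asks for the least number $b(H)$ of edges between the two halves of a partition of $V(H)$ into equal parts.

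Fix $\lambda,p,q,t,D$ as in Definition~\ref{def:reach}. Fix also finitely many graphs $F_1,\dots,F_s\in\cG_{\Delta,\Delta}$ whose density vectors have $(\alpha,\beta)$ in the interior of their convex hull. These conditions persist when $\lambda$ moves slightly along the curve defined by the equality in \eqref{eq:adm}. We may therefore assume that $\lambda_R$ is rational. Then $\lambda_*$ is rational and $\lambda_L$ is algebraic. All numerical parameters of the reduction are then algebraic and can be computed to any polynomial number of bits.

\subsection{The gadget graph and its decoration}

We use Sly's gadget \cite{Sly}, as analyzed in \cite{GSV15,GSV16}, in the form given in \cite{NPWW}.

\begin{lemma}[\cite{NPWW}]\label{lem:gadget}
Fix $D\ge3$ and a rational $\lambda_*>\lambda_c(D)$. There are constants $\theta\in(0,1/8)$ and $C>0$, algebraic numbers $0<a_-<a_+<1$ and $0<r_-<r_+<1$, and a randomized polynomial-time construction with the following properties. Given a sufficiently large $m$, it outputs a bipartite graph $\Gamma$ of maximum degree at most $D$ with $m+O(m^{1/4})$ vertices on each side. Each side contains $\lfloor m^\theta\rfloor$ designated \emph{terminals}, of degree at most $D-1$. Each independent set $\sigma$ has a \emph{phase} $Y\in\{+,-\}$, efficiently computable from $\sigma$ and one independent fair coin.

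Let $\mu$ be the hard-core measure on $\Gamma$ at fugacity $\lambda_*$. With probability at least $4/5$ over $\Gamma$, the following hold for both signs and every configuration $\tau$ of the terminals.
\begin{enumerate}[(a)]
\item $\mu(Y=\pm)\ge m^{-C}$.
\item $|\mu(\tau\mid Y=\pm)/Q^\pm(\tau)-1|\le m^{-2\theta}$. Here $Q^\pm$ is the product measure with occupation probability $r_\pm$ on left terminals and $r_\mp$ on right terminals.
\item Conditioned on $Y=\pm$ and on $\tau$, with probability at least $1-4e^{-\sqrt m}$ we have
\[
\bigl|K(\sigma)-m(a_\pm,a_\mp)\bigr|\le Cm^{3/4}.
\]
\end{enumerate}
\end{lemma}

Parts (a) and (b) are contained in \cite[Lemma~4.3]{NPWW}. Part (c) follows by Markov's inequality from the exponential-moment bounds of \cite[Lemma~4.4]{NPWW} at parameter $m^{-1/4}$. Their version for the right side appears in the proof of \cite[Corollary~4.5]{NPWW}. Those bounds omit $O(m^{1/4})$ vertices, which only changes $C$. The numbers $a_\pm$ and $r_\pm$ come from the fixed points of the tree recursion.

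For a bipartite graph $\Gamma$ of maximum degree at most $D$, define its \emph{decoration} $\Gamma^\circ$ as follows.
\begin{itemize}
\item Replace each left vertex by $q$ left \emph{twins}, together with $t$ new right vertices adjacent to exactly these twins.
\item Replace each right vertex by $p$ right twins.
\item Replace each edge by the complete bipartite graph between the two sets of twins.
\end{itemize}
We call the vertices replacing a single vertex its \emph{block}. Left twins have degree at most $pD+t$ and right vertices have degree at most $qD$. So $\Gamma^\circ$ has maximum degree at most $\Delta$. The \emph{projection} of an independent set of $\Gamma^\circ$ is the set $\sigma$ of vertices of $\Gamma$ that have an occupied twin.

\begin{lemma}\label{lem:decor}
Under $\PP_\lambda$ on $\Gamma^\circ$, the projection $\sigma$ has the hard-core distribution on $\Gamma$ at fugacity $\lambda_*$. Given $\sigma$, the blocks are independent. The law of each block depends only on the side and state of the vertex it replaces.
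\end{lemma}

\begin{proof}
The projection is an independent set of $\Gamma$. Given $\sigma$, there are no further constraints between blocks. A left block has total weight $(1+\lambda_L)^q-1$ if its vertex is in $\sigma$, and $(1+\lambda_R)^t$ otherwise. A right block has total weight $(1+\lambda_R)^p-1$ if its vertex is in $\sigma$, and $1$ otherwise. By \eqref{eq:adm}, both ratios equal $\lambda_*$.
\end{proof}

Let $u_1$ and $u_0$ be the mean values of $K$ on a left block whose vertex is occupied and unoccupied, respectively. Let $u_2$ be the mean on a right block whose vertex is occupied. Only $u_1$ has a nonzero first coordinate. Hence the vectors
\[
w_\pm:=a_\pm u_1+(1-a_\pm)u_0+a_\mp u_2
\]
have different first coordinates. Suppose the gadget $\Gamma$ satisfies (a)--(c). Then Lemma~\ref{lem:decor}, part (c) and Hoeffding's inequality show that, conditioned on phase $\pm$ and on any terminal configuration,
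\begin{equation}\label{eq:conc}
K\text{ on }\Gamma^\circ\text{ equals }mw_\pm+O(m^{3/4})\quad\text{with probability }1-e^{-\Omega(\sqrt m)} .
\end{equation}

\subsection{Characterizing the global phases}

Let $H$ be an instance of minimum bisection with $h$ vertices, where $h$ is large. Put
\[
m:=\lceil h^{4/\theta}\rceil,\qquad \ell:=\lfloor m^{\theta/2}\rfloor,\qquad n:=h^2\lceil m^{3/2}\rceil,\qquad \bk:=(\lfloor\alpha n\rfloor,\lfloor\beta n\rfloor).
\]
Since $h\le m^{\theta/4}$ and $\theta<1/8$, we have
\begin{equation}\label{eq:scales}
h\log m=o(\ell),\qquad \ell h^2\le m^\theta,\qquad hm^{3/4}\le\sqrt n=o(m),\qquad hm=o(n),\qquad m^2/n\ge m^{2/5}.
\end{equation}
Draw a gadget $\Gamma$, and assume from now on that it satisfies (a)--(c).

Let $\Gamma_0$ be the disjoint union of copies $\Gamma_x$ of $\Gamma$, one for each $x\in V(H)$. Obtain $\Gamma_H$ from $\Gamma_0$ by adding \emph{links}. For each edge $xx'$ of $H$, add $\ell$ links from left terminals of $\Gamma_x$ to right terminals of $\Gamma_{x'}$, and $\ell$ links from right terminals of $\Gamma_x$ to left terminals of $\Gamma_{x'}$. By \eqref{eq:scales}, this can be done using no terminal twice. So $\Gamma_H$ has maximum degree at most $D$. The decorations $\Gamma_0^\circ$ and $\Gamma_H^\circ$ have the same $O(hm)$ vertices.

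Next we build a \emph{filler} $\Phi$ from copies of $F_1,\dots,F_s$ and isolated vertices. We require that $\Gamma_0^\circ\sqcup\Phi$ have exactly $n$ vertices on each side, and that
\begin{equation}\label{eq:filler}
\EE_\lambda[K\text{ on }\Phi]=\bk-\tfrac12hm(w_++w_-)+O(1).
\end{equation}
To achieve this, first add $O(hm)$ isolated vertices to make the two sides equal. The remaining $n-O(hm)$ vertices per side must then have density vector $(\alpha,\beta)+O(hm/n)$. For large $h$ this vector is a convex combination of the $\delta_{F_i}(\lambda)$. Take copies of the $F_i$ in these proportions, rounding down, and complete each side with $O(1)$ isolated vertices.

Define
\[
G_0:=\Gamma_0^\circ\sqcup\Phi,\qquad G_H:=\Gamma_H^\circ\sqcup\Phi .
\]
Both graphs lie in $\cG_{\Delta,\Delta}$. Let $\PP$ be the measure $\PP_\lambda$ on $G_0$, together with an independent coin for each gadget copy. The projection determines a phase vector $Y\in\{+,-\}^{V(H)}$ and a configuration $\tau$ of all the terminals. Call a phase vector \emph{balanced} if exactly half of its entries are $+$.

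\begin{lemma}\label{lem:phases}
Uniformly over phase vectors $y$ and terminal configurations $\tau$,
\[
\PP(K=\bk\mid Y=y,\tau)\ \begin{cases}=\Omega(1/n)&\text{if $y$ is balanced},\\[2pt] \le e^{-\Omega(m^{2/5})}&\text{otherwise}.\end{cases}
\]
\end{lemma}

\begin{proof}
Under this conditioning, the decorated copies and the filler are independent, and the filler keeps its unconditioned law. By \eqref{eq:conc} and \eqref{eq:scales}, except with probability $e^{-\Omega(\sqrt m)}$ the decorated copies contribute $m\sum_xw_{y_x}+O(\sqrt n)$ to $K$. Suppose this happens, and let $y$ have $h/2+j$ entries equal to $+$. By \eqref{eq:filler}, the event $K=\bk$ then requires the filler to take one particular value, which differs from its mean by
\[
-jm(w_+-w_-)+O(\sqrt n).
\]

Suppose $j=0$. The components of $\Phi$ come from a fixed finite list, and each of their partition functions has a bounded analytic logarithm near $\lambda$. So Lemma~\ref{lem:lclt} applies to $\Phi$, and the required value has probability $\Omega(1/n)$.

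Suppose $j\ne0$. Since $\sqrt n=o(m)$, the first coordinate must deviate from its mean by $\Omega(m)$. It is a sum of at most $2n$ independent bounded variables. By Hoeffding's inequality, the probability is at most $e^{-\Omega(m^2/n)}\le e^{-\Omega(m^{2/5})}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

Let $\cA$ be the event that no link has both endpoints in the projection. This event depends only on $\tau$. An independent set of $G_0$ is independent in $G_H$ exactly when $\cA$ holds. All members of a slice have equal weight, so
\begin{equation}\label{eq:ratio}
\frac{|\cI_{\alpha,\beta}(G_H)|}{|\cI_{\alpha,\beta}(G_0)|}=\frac{\PP(\cA,\,K=\bk)}{\PP(K=\bk)} .
\end{equation}

Put
\[
\gamma:=(1-r_+r_-)^2,\qquad \omega:=\frac{(1-r_+^2)(1-r_-^2)}{\gamma}=1-\frac{(r_+-r_-)^2}{\gamma}\in(0,1).
\]
Under the product measures in Lemma~\ref{lem:gadget}(b), the $2\ell$ links for an edge $xx'$ are all respected with probability $\gamma^\ell$ if $y_x=y_{x'}$, and with probability $(\gamma\omega)^\ell$ otherwise. The links have disjoint endpoints and $hm^{-2\theta}\to0$. Hence
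\[
\PP(\cA\mid Y=y)=(1+o(1))\,\gamma^{\ell|E(H)|}\,\omega^{\ell\cut(y)},
\]
where $\cut(y)$ counts the edges of $H$ whose endpoints have different signs.

By Lemma~\ref{lem:gadget}(a), $\PP(Y=y)\ge m^{-Ch}$. Together with Lemma~\ref{lem:phases}, this gives, for every balanced $y$,
\begin{equation}\label{eq:weights}
\PP(\cA,\,K=\bk,\,Y=y)=e^{O(h\log m)}\,\gamma^{\ell|E(H)|}\,\omega^{\ell\cut(y)} .
\end{equation}
The unbalanced phase vectors contribute at most $e^{-\Omega(m^{2/5})}$ in total. This is negligible compared with \eqref{eq:weights}, since $\ell|E(H)|\le m^\theta$. In the same way, $\PP(K=\bk)=e^{O(h\log m)}$. There are at most $2^h$ phase vectors, so \eqref{eq:ratio} yields
\[
\log\frac{|\cI_{\alpha,\beta}(G_H)|}{|\cI_{\alpha,\beta}(G_0)|}=\ell\,|E(H)|\log\gamma+\ell\,b(H)\log\omega+O(h\log m).
\]

Take $\zeta=\theta/5$. Since $n\le m^2$, both $n^\zeta$ and $h\log m$ are $o(\ell)$. So approximations of the two slice sizes within a factor $\exp(n^\zeta)$ determine the integer $b(H)$.

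For sampling, note that a uniform member of $\cI_{\alpha,\beta}(G_H)$, together with the coins, has law $\PP(\,\cdot\mid\cA,K=\bk)$. By \eqref{eq:weights}, its phase vector fails to be a minimum bisection with probability at most $e^{O(h\log m)}\omega^\ell+o(1)=o(1)$. A sampler with small total variation error therefore finds a minimum bisection.

In both cases the gadget is good with probability at least $4/5$, and the error of the assumed algorithm can be made an arbitrarily small constant. So we compute $b(H)$ with probability at least $2/3$. This gives $\mathbf{NP}\subseteq\mathbf{BPP}$, and hence $\mathbf{NP}=\mathbf{RP}$. \qed

\section{Locating the hard slices}\label{sec:locate}

We now construct fillers. We use the fact that regular bipartite graphs exist with any degree at least $2$ and arbitrarily large girth; take bipartite double covers of the graphs in \cite{ES}. In a graph of large girth, a vertex marginal is an average over boundary conditions of root marginals on a finite tree. On the tree, the occupation odds satisfy the usual recursion: the odds at a vertex equal its fugacity times $\prod_i(1+x_i)^{-1}$, where the $x_i$ are the odds at its children.

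\subsection{Preliminaries}

Let $J_0$ consist of one isolated vertex on each side, so that $\delta_{J_0}(\lambda)=(\pi_L,\pi_R)$. Let $J_{i,j}$ be the complete bipartite graph with $i$ left and $j$ right vertices, padded with isolated vertices so that each side has $\max\{i,j\}$ vertices. A direct calculation gives
\begin{equation}\label{eq:J}
\delta_{J_0}(\lambda)-\delta_{J_{i,j}}(\lambda)=\frac{\bigl(i\pi_L((1+\lambda_R)^j-1),\ \ j\pi_R((1+\lambda_L)^i-1)\bigr)}{\max\{i,j\}\,\bigl((1+\lambda_L)^i+(1+\lambda_R)^j-1\bigr)} .
\end{equation}
For fixed $i$, the ratio of the first coordinate to the second is strictly increasing in $j$. In particular,
\begin{equation}\label{eq:triangle}
\delta_{J_0}(\lambda),\quad\delta_{J_{1,1}}(\lambda),\quad\delta_{J_{1,2}}(\lambda)\qquad\text{are affinely independent for every }\lambda .
\end{equation}

The next lemma moves a point from the boundary of a convex hull into its interior.

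\begin{lemma}\label{lem:perturb}
Let $S,T_1,T_2,T_3$ be smooth maps from an open set $U\subseteq\RR^2$ to $\RR^2$. Suppose that $T_1(\xi),T_2(\xi),T_3(\xi)$ are affinely independent for every $\xi\in U$, and that $S$ has invertible derivative at $\xi_0\in U$. Then there is a nonempty open set of $\xi\in U$ for which $S(\xi_0)$ lies in the interior of $\conv\{S(\xi),T_1(\xi),T_2(\xi),T_3(\xi)\}$.
\end{lemma}

\begin{proof}
By the implicit function theorem, for small $\eta>0$ there is $\xi\in U$ with
\[
(1-\eta)S(\xi)+\tfrac\eta3\bigl(T_1(\xi)+T_2(\xi)+T_3(\xi)\bigr)=S(\xi_0).
\]
This combination gives positive weight to three affinely independent points, so it is an interior point of the hull. Being an interior point is preserved under small changes of all the points involved.
\end{proof}

Finally, we need a convenient test for membership in $\cP_\Delta$. Put $\psi(x):=x(1-x)^{\Delta-1}$.

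\begin{lemma}\label{lem:region}
If $0<\beta<1/\Delta$, $\ 2/\Delta<\alpha+\beta<1$ and $\psi(\alpha+\beta)>\psi(\beta)$, then $(\alpha,\beta)\in\cP_\Delta$.
\end{lemma}

\begin{proof}
Let $\alpha_\pm$ be the tree densities with $\alpha_++\alpha_-=\alpha+\beta$. The tree recursion gives $\psi(\alpha_\pm)=\lambda(1-\alpha_+-\alpha_-)^\Delta$, so $\psi(\alpha_+)=\psi(\alpha_-)$. Suppose $(\alpha,\beta)\notin\cP_\Delta$. Then $\alpha_-<\beta<1/\Delta<\alpha_+<\alpha+\beta$. The function $\psi$ increases on $[0,1/\Delta]$ and decreases on $[1/\Delta,1]$. Hence $\psi(\alpha+\beta)<\psi(\alpha_+)=\psi(\alpha_-)<\psi(\beta)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:problem}}

Let $\alpha$ range over a compact subinterval of $(2/\Delta,1)$, and let $\beta$ be sufficiently small. Then $(\alpha,\beta)$ lies in $\cP_\Delta$ by Lemma~\ref{lem:region}, and it is tractable by Proposition~\ref{prop:alg}. This gives the tractable open set.

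For the hard set, take $\lambda_R=x$ and $\lambda_L=x(1+x)$ with $x>4=\lambda_c(3)$. This pair is $\Delta$-admissible for every $\Delta\ge4$, with $p=q=t=1$ and $D=3$.

Fix a $\Delta$-regular bipartite graph $F$ with no $4$-cycle, and let $x\to\infty$. Every nonempty $S\subseteq R$ satisfies $2|N(S)|-|S|\ge2\Delta-1$. This is clear for $|S|=1$. For $|S|\ge2$, it follows from $|N(S)|\ge2\Delta-1$ and $|N(S)|\ge|S|$. Comparing with the event $I\cap R=\varnothing$ gives
\[
\PP_\lambda(I\cap R=S)\le x^{|S|}(1+\lambda_L)^{-|N(S)|}\le x^{1-2\Delta}.
\]
Therefore $\delta_F(\lambda)=(\alpha,\beta)$ satisfies $\beta=O(x^{1-2\Delta})$ and $1-\alpha=(1+o(1))x^{-2}$. It follows that
\[
\psi(\alpha+\beta)=(1+o(1))x^{2-2\Delta},\qquad\psi(\beta)=O(x^{1-2\Delta}).
\]
Fix $x$ large. Then the strict inequalities of Lemma~\ref{lem:region} hold on a neighborhood of $\delta_F(\lambda)$. By \eqref{eq:triangle}, the convex set in Definition~\ref{def:reach} has nonempty interior, so its interior meets this neighborhood. The intersection is a nonempty open subset of $\cP_\Delta$ consisting of $\Delta$-reachable pairs. Theorem~\ref{thm:criterion} completes the proof. \qed

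\subsection{Proof of Theorem~\ref{thm:main}}

Part (i) follows from Proposition~\ref{prop:alg}. For part (ii), by Theorem~\ref{thm:criterion} it suffices to show that the pairs in question are $\Delta$-reachable. We may assume $\epsilon\le1$. Throughout we take $t=0$, so that \eqref{eq:adm} reads $(1+\lambda_L)^q=(1+\lambda_R)^p>1+\lambda_c(D)$.

We first note that $\kappa(\alpha)>e$ for all $\alpha$. Indeed, $\lambda_c(D)>e/(D-2)$, and $\log(1+x)\ge2x/(2+x)$ for $x\ge0$. Hence $\log(1+\lambda_c(D))>e/D$, and the claim follows from \eqref{eq:kappa}.

Suppose the assertion fails. Then there is a sequence of triples $(\Delta,\alpha,\beta)$ with $\Delta\to\infty$,
\begin{equation}\label{eq:hyp}
\beta\le\alpha\le1-\epsilon,\qquad \Lambda\ge\kappa(\alpha)+\epsilon,
\end{equation}
and $(\alpha,\beta)$ not $\Delta$-reachable. We suppress the index of the sequence and pass to subsequences freely. In particular, assume that $(\alpha,\beta)\to(\alpha_\infty,\beta_\infty)$. We derive a contradiction in each of three cases.

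\paragraph{Case 1: $\beta_\infty>0$.}
Apply Lemma~\ref{lem:perturb} with $\xi=\lambda$ and $S=\delta_{J_0}$, taking for the $T_i$ the three maps in \eqref{eq:triangle}. We obtain an open set of $\lambda$ for which $(\alpha_\infty,\beta_\infty)$ is interior to the triangle \eqref{eq:triangle}. Choose such a $\lambda$ with $\log(1+\lambda_L)/\log(1+\lambda_R)=p/q$ rational. Replace $(p,q)$ by a multiple so that $(1+\lambda_R)^p>5$. Then $\lambda$ is $\Delta$-admissible with $D=3$ for all large $\Delta$. So $(\alpha,\beta)$ is eventually $\Delta$-reachable, a contradiction.

\medskip
From now on $\beta\to0$. Replace $\Delta$ by $\min\{\Delta,\lceil2/\beta\rceil\}$, which still tends to infinity. The pairs remain unreachable, and \eqref{eq:hyp} eventually still holds. To see the latter, note that $\Lambda\ge2e^{\Delta\alpha}\ge2e^2$ whenever $\Delta$ has been lowered. This suffices if $\alpha_\infty=0$, because then $\kappa(\alpha)\to e$. If $\alpha_\infty>0$, then $2e^{\Delta\alpha}\to\infty$ while $\kappa(\alpha)$ is bounded. We may therefore assume that
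\[
\Delta\beta\to b\le2,\qquad \Delta\alpha\to a\in[b,\infty].
\]

\paragraph{Case 2: $a<\infty$.}
Here \eqref{eq:hyp} gives $be^a>e$. As $0<b<e$, there is $\rho_0\in(0,1)$ with $be^{\rho_0a}=e$. We claim that
\begin{equation}\label{eq:xbig}
ae^{\rho_0b}\ge e .
\end{equation}
Put $A=\rho_0a=1-\log b$. We must show $g(a)\ge1$, where $g(z)=\log z+Ab/z$ is increasing for $z\ge Ab$. If $b\ge1$, then $a\ge b\ge Ab$, so $g(a)\ge g(b)=1$. If $b<1$, then $a>A>\max\{1,Ab\}$, so $g(a)\ge g(A)=\log A+e^{1-A}$. The last expression equals $1$ at $A=1$ and is increasing because $e^{A-1}\ge A$. This proves \eqref{eq:xbig}.

Now fix $\rho\in(\rho_0,1)$ so close to $\rho_0$ that $\xi_0:=(ae^{\rho b},be^{\rho a})$ lies in
\[
U:=\{(x,y):\ x>e,\ \ e<y<e/\rho\}.
\]
On $U$ both scaled fugacities exceed $e$, which will give a gadget of degree $\Delta$. At the same time, a filler of degree $\rho\Delta$ will still be in its uniqueness regime.

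For $(x,y)\in U$, let $f(z)=y\exp(-\rho xe^{-\rho z})$. Then
\[
0<f'(z)=\rho f(z)\log\frac{y}{f(z)}\le\frac{\rho y}{e}<1 .
\]
So the equations $a'=xe^{-\rho b'}$ and $b'=ye^{-\rho a'}$ have a unique solution $S(x,y):=(a',b')$, and $\rho^2a'b'=f'(b')<1$. The map $(a',b')\mapsto(a'e^{\rho b'},b'e^{\rho a'})$ has Jacobian determinant $e^{\rho(a'+b')}(1-\rho^2a'b')>0$ at this solution. Hence $S$ is smooth with invertible derivative. Also $S(\xi_0)=(a,b)$.

Let $F_\Delta$ be a $\lfloor\rho\Delta\rfloor$-regular bipartite graph whose girth tends to infinity with $\Delta$. Suppose that $\Delta\lambda\to(x,y)\in U$. After multiplying odds by $\Delta$, two steps of the tree recursion, from right vertices to right vertices, give an increasing map. This map converges to $f$ uniformly on $[0,y+1]$, an interval which eventually contains all scaled odds of unpinned right vertices. Since $f$ is a contraction, monotonicity shows that the scaled odds far from the boundary converge to its fixed point, uniformly over boundary conditions. Therefore
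\[
\Delta\,\delta_{F_\Delta}(\lambda)\to S(x,y).
\]
By \eqref{eq:J}, the vectors $\Delta\,\delta_J(\lambda)$ for $J=J_0$, $J_{\Delta,\Delta}$ and $J_{\Delta,\lfloor\Delta/2\rfloor}$ converge to $(x,y)$ and to
\[
(x,y)-\frac{\bigl(x(e^{\nu y}-1),\ \nu y(e^x-1)\bigr)}{e^x+e^{\nu y}-1},\qquad\nu=1,\tfrac12 .
\]
These three limits are affinely independent, because $(e^{\nu y}-1)/\nu$ is strictly increasing in $\nu$.

By Lemma~\ref{lem:perturb}, we can choose $(x,y)\in U$ with $x/y=p/q$ rational such that $(a,b)$ is interior to the hull of the four limit points. Define $\lambda$ by
\[
1+\lambda_L=e^{x/\Delta},\qquad1+\lambda_R=e^{y/\Delta}.
\]
Then $\Delta\lambda\to(x,y)$. For large $\Delta$, the pair $(\alpha,\beta)$ is therefore interior to the hull of the density vectors of the four graphs above.

It remains to check admissibility. We have $(1+\lambda_L)^q=(1+\lambda_R)^p$. With $D=\lfloor\Delta/\max\{p,q\}\rfloor$,
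\[
\Delta\lambda_*\to py=qx>e\max\{p,q\},\qquad\Delta\lambda_c(D)\to e\max\{p,q\}.
\]
So $\lambda$ is eventually $\Delta$-admissible, a contradiction.

\paragraph{Case 3: $a=\infty$.}
Put $s_0=-\log(1-\alpha)$, $D=D(\alpha)$ and $\kappa=\kappa(\alpha)=Ds_0$. Then $\Delta s_0\to\infty$ and $\kappa$ is bounded. Hence $p:=\lfloor\Delta/D\rfloor\to\infty$. Let $s_1=s_0(1+e^{-\Delta s_0/2})$. For $s\in[s_0,s_1]$, define $\lambda=\lambda(s)$ by
\[
1+\lambda_L=e^s,\qquad1+\lambda_R=e^{s/p}.
\]
Each $\lambda(s)$ is $\Delta$-admissible with $q=1$, because $\lambda_*=\lambda_L\ge\alpha/(1-\alpha)>\lambda_c(D)$. All estimates below are uniform in $s$. We have $\Delta\lambda_R=\kappa+o(1)$.

Let $F$ be a $\Delta$-regular bipartite graph of girth at least $12$, and write $\delta_F(\lambda)=(f_L,f_R)$. We bound $f_R$ by running the recursion on the depth-$5$ tree around a right vertex, with an arbitrary boundary condition. We use the inequality $\log(1+cx)\ge c\log(1+x)$ for $c\in[0,1]$ and $x\ge0$.
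\begin{itemize}
\item At depth $4$, the odds are at most $\lambda_R$.
\item At depth $3$, they are at least $\lambda_L(1+\lambda_R)^{-\Delta}\ge c\lambda_L$, for a constant $c\in(0,1)$.
\item At depth $2$, they are at most $\lambda_Re^{-c(\Delta-1)s_0}$.
\item At depth $1$, they are at least $(1-\chi)\lambda_L$, where $\chi=O(e^{-c(\Delta-1)s_0})$.
\item At the root, they are at most $\lambda_Re^{-(1-\chi)\Delta s_0}$.
\end{itemize}
Since $\chi\Delta s_0\to0$, these bounds and \eqref{eq:hyp} give
\begin{equation}\label{eq:fR}
f_R\le\frac{\kappa+o(1)}\Delta(1-\alpha)^\Delta<\beta .
\end{equation}
On the other hand, since $\kappa>e>2\ge b$,
\begin{equation}\label{eq:piR}
\pi_R=\frac{\kappa+o(1)}\Delta>\beta .
\end{equation}

At $s=s_0$ we have $\pi_L=\alpha$, so every graph has left density at most $\alpha$. At $s=s_1$ we have $\pi_L\ge\alpha+\epsilon(s_1-s_0)/2$, because $e^{-s_0}\ge\epsilon$ and $s_1-s_0\to0$. By \eqref{eq:marg}, a union bound and \eqref{eq:fR},
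\[
\pi_L-f_L\le\pi_L\Delta f_R=O(s_0e^{-\Delta s_0})=o(s_1-s_0).
\]
Thus
\begin{equation}\label{eq:fL}
\pi_L\ge f_L>\alpha\qquad\text{at }s=s_1 .
\end{equation}

Fix a late term of the sequence. For $(s,u)\in[s_0,s_1]\times[0,1]$ and small $\eta>0$, put
\[
M(s,u):=(1-\eta)\bigl((1-u)\delta_F+u\,\delta_{J_0}\bigr)+\tfrac\eta3\bigl(\delta_{J_0}+\delta_{J_{1,1}}+\delta_{J_{1,2}}\bigr),
\]
where all density vectors are evaluated at $\lambda(s)$. By \eqref{eq:fR}--\eqref{eq:fL} and compactness, we can choose $\eta$ so that both of the following hold.
\begin{itemize}
\item The first coordinate of $M$ is at most $\alpha$ when $s=s_0$, and exceeds $\alpha$ when $s=s_1$.
\item The second coordinate of $M$ is less than $\beta$ when $u=0$, and exceeds $\beta$ when $u=1$.
\end{itemize}
By the Poincar\'e--Miranda theorem, $M(s,u)=(\alpha,\beta)$ for some $(s,u)$. This convex combination gives positive weight to the three affinely independent points in \eqref{eq:triangle}. Hence $(\alpha,\beta)$ is $\Delta$-reachable, a contradiction.

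\medskip
This proves Theorem~\ref{thm:main}. Corollary~\ref{cor:sharp} follows by applying part (ii) with $\epsilon/2$ in place of $\epsilon$, since $\kappa(\alpha)\to e$ as $\alpha\to0$. \qed

\end{document}
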